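# Black holes on wrapped 5-branes: temperature, free energy, and unstable modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermal states of NS5-branes wrapped on $S^2$, whose ground state is the Chamseddine–Volkov–Maldacena–Núñez solution. Gubser, Tseytlin and Volkov constructed a family of abelian and non-abelian black holes in this background numerically. We prove that every member of the family with the asymptotics of the ground state is dynamically unstable: it has an exponentially growing mode at each wave number in an explicit interval. This was previously established only for very large abelian black holes. We also prove that the free energy of each finite-energy black hole is strictly positive, which reverses the sign originally reported and excludes a Hawking–Page transition to these solutions. Finally, we show that static black holes with these asymptotics are hotter than the Hagedorn temperature even when no spatial symmetry is assumed.

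## 1 Introduction

Five-branes wrapped on a shrinking two-sphere give one of the simplest supergravity descriptions of a confining gauge theory [2,3]. At low energies the theory resembles ${\cal N}=1$ super-Yang–Mills, and at high energies it becomes little string theory. Its thermal phases should be described by black holes, which are extended along the three flat directions of the branes.

Abelian black holes were first considered in [4,5]. Gubser, Tseytlin and Volkov [1] then constructed the full two-parameter family, including the non-abelian solutions that break chiral symmetry. Their numerical results showed a temperature above the Hagedorn value $T_c$ and a negative specific heat. They concluded provisionally that deconfinement and chiral symmetry restoration take place at $T_c$. Three questions remained.

The first is whether a colder black hole exists outside their ansatz. They noted that non-uniform solutions might have a lower temperature, which would alter their conclusion.

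The second is the sign of the free energy. It was found in [1] to be negative for all sufficiently large black holes, in conflict with the high-energy expansion of [5]. Buchel [6] later argued that the background subtraction used in [1] must be at fault.

The third is dynamical stability. A Gregory–Laflamme instability [7] was anticipated in [1] on the basis of the Gubser–Mitra conjecture [8]. Buchel [6] related negative specific heat to an imaginary speed of sound, and exhibited the unstable mode for abelian black holes in an expansion at large horizon radius. He conjectured that the instability persists at all energies. Related black holes for little string theory on spheres were studied in [9], where stability was also left open.

We answer the three questions analytically.

### 1.1 Summary of results

We work in classical supergravity and use the units of [1], in which $T_c=1/4\pi$. The black holes of [1] are labeled by the horizon values of the radius $R$ of the $S^2$ and of the gauge field function $w$. Define

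$$
V=1+\frac{2}{R^2}-\frac{(1-w^2)^2}{R^4},\qquad
W=\sqrt{1+\frac{2(1+w^2)}{R^2}+\frac{(1-w^2)^2}{R^4}} . \tag{1}
$$

A subscript $h$ denotes a horizon value, and $\kappa=2\pi T$ is the surface gravity.

**Temperature.** Every static NS-NS black hole with a purely magnetic three-form and the asymptotics of the ground state has $T>T_c$. No spatial symmetry or horizon topology is assumed; the precise hypotheses are in section 3.2. Within the ansatz of [1] there is also an upper bound:

$$
1<4\pi T<\sqrt{V_h}. \tag{2}
$$

**Free energy.** With the definition of energy used in [1], every finite-energy black hole in that ansatz obeys

$$
F\;\ge\;TS\,\frac{W_h-4\pi T}{W_h+4\pi T}\;>\;0 . \tag{3}
$$

**Instability.** Every black hole in the ansatz with the asymptotics of the ground state has a linearized perturbation proportional to $e^{\Omega t}\cos kx$, with $\Omega>0$, for each $k$ in the non-empty range

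$$
0<k^2\le k_0^2\equiv\frac{V_h-4\kappa^2}{2(8\kappa^2-1)} . \tag{4}
$$

The perturbation is regular on the future horizon, is normalizable, and is not pure gauge. Its growth rate satisfies

$$
\liminf_{k\to0}\frac{\Omega^2}{k^2}\;\ge\;\frac12\Big(1-\frac{4\kappa^2}{V_h}\Big)>0 . \tag{5}
$$

No thermodynamic or hydrodynamic assumption enters these statements. They apply to any solution with the stated boundary conditions. We take the existence of such solutions from [1].

The methods have precedents. The identity in section 3.2 is a dilatonic analogue of those of Robinson [10] and Agostiniani and Mazzieri [11]. The rescaling by $(1+N)^2$ in section 4 adapts a device of Bunting and Masood-ul-Alam [12] and Bray [13]. Master equations for black hole perturbations were developed in [14,15]; the latter treats a single scalar field. Our trial function is modeled on the conformally rescaled initial data of Figueras, Murata and Reall [16]. Variational arguments for the instability of vacuum black branes appear in [17,18].

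### 1.2 Organization of the paper

Section 2 sets up a three-dimensional description which contains both the black holes and their perturbations. Section 3 treats the temperature. The upper bound in (2), obtained there, drives the rest of the paper: it gives the positivity of the free energy in section 4 and the unstable modes in section 5. Section 6 collects the conclusions.

## 2 Three-dimensional description of 5-branes on $S^2$

We use the NS-NS form of the solutions, in the string frame. Let $x^\mu=(t,\rho,x)$, where $x$ is one of the directions along the branes. The fields are

$$
ds_{10}^2=g_{\mu\nu}dx^\mu dx^\nu+dx_2^2+dx_3^2+R^2d\Omega_2^2+\tilde\epsilon_c\tilde\epsilon_c,\qquad e^{-2\phi}=\frac{e^{-f}}{R^2},
$$

$$
H=\tilde\epsilon_1\wedge\tilde\epsilon_2\wedge\tilde\epsilon_3-\tilde\epsilon_c\wedge {\rm F}^c .
$$

Here $\tilde\epsilon_c$ are the invariant one-forms on $S^3$ shifted by the $SU(2)$ connection $(w\,d\vartheta,\,-w\sin\vartheta\, d\phi_1,\,-\cos\vartheta\, d\phi_1)$ on $S^2$, and ${\rm F}^c$ is its curvature. The functions $f,R,w$ depend on $x^\mu$.

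This is the ansatz of [1] with dependence on $t$ and $x$ allowed. It is a consistent truncation: the version with dependence on five coordinates was shown to be consistent in [19], and flat directions decouple in the string frame. The equations of motion follow from

$$
\int d^3x\sqrt{-g}\;e^{-f}\Big({\cal R}+(\partial f)^2-|\partial\varphi|^2+V\Big),\qquad
\varphi=(R,w),\qquad |d\varphi|^2=\frac{2(dR^2+dw^2)}{R^2}.
$$

The scalars $\varphi$ take values in a hyperbolic plane of curvature $-\frac12$. We combine them with $f$ into $Y=(f,\varphi)$, with metric $df^2+|d\varphi|^2$. Dot products, gradients of $V$ and $W$, and derivatives of target-space vectors all refer to this metric. With $\Box_f=\Box-\nabla f\cdot\nabla$ and $K=(V,\frac12\nabla V)$, the field equations are

$$
{\cal E}_{\mu\nu}\equiv{\cal R}_{\mu\nu}+\nabla_\mu\nabla_\nu f-\partial_\mu\varphi\cdot\partial_\nu\varphi=0,\qquad
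{\cal E}\equiv\Box_fY+K=0 . \tag{6}
$$

For arbitrary fields they obey the Bianchi identity

$$
e^{f}\nabla^\mu\big(e^{-f}{\cal E}_{\mu\nu}\big)=\tfrac12\partial_\nu\sigma-{\cal E}^\varphi\cdot\partial_\nu\varphi,\qquad \sigma={\cal E}^\mu{}_\mu+{\cal E}^f . \tag{7}
$$

The uniform black holes have $g=-N^2dt^2+d\rho^2+dx^2$, with all functions depending on $\rho$. Put

$$
A=e^{-f},\qquad u=A'/A,\qquad n=N'/N,\qquad \theta=u+n .
$$

In the notation of [1], $N^2=\nu$, $A=R^2e^{2\Phi}$ and $dr=N\,d\rho$. Equations (6) become

$$
AN'=\alpha,\qquad u'=un-|\varphi'|^2,\qquad u^2+2un-|\varphi'|^2=V,\qquad Y''+\theta Y'+K=0, \tag{8}
$$

where $\alpha>0$ is the non-extremality parameter. In particular $N''=-uN'$ and $n'=-\theta n$.

By a *uniform black hole* we mean a solution of (8) on $\rho\ge0$ with two properties.

- There is a regular horizon at $\rho=0$. That is, $N^2$ has a simple zero there, and $N^2,A,R,w$ are analytic in $r$.
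- As $\rho\to\infty$, $w$ stays bounded and $N\to1$, $R\to\infty$, $u\to1$, $|\varphi'|\to0$.

The solutions of [1] with the asymptotics of the ground state have $R^2\simeq2\rho$ and $A\propto\sqrt\rho\,e^\rho$, so they all qualify. At the horizon

$$
\kappa=N'(0)=\frac{\alpha}{A_h},\qquad un\big|_{h}=\frac{V_h}{2},\qquad S=\pi A_h,\qquad TS=\frac\alpha2 . \tag{9}
$$

## 3 Hawking temperature

### 3.1 Uniform black holes

Since $N'>0$, we have $0<N<1$ outside the horizon. Define $\tau$, $P$ and $j$ by

$$
N=\tanh\frac\tau2,\qquad P=\tau'=\frac{2N'}{1-N^2},\qquad j=-\frac{P'}{P}=u-NP .
$$

For flat 5-branes $P$ is constant. In general $P(0)=2\kappa$, and l'Hôpital's rule gives $P(\infty)=\lim(-N''/N')=1$.

From (8), $j'=(n+NP)j-|\varphi'|^2$. Equivalently,

$$
\Big(\frac{1-N^2}{N}\,j\Big)'=-\frac{1-N^2}{N}\,|\varphi'|^2 .
$$

The quantity in parentheses equals $(1-N^2)u/N-2N'$, which vanishes at infinity. Therefore

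$$
\frac{1-N^2}{N}\,j=\int_\rho^\infty\frac{1-N^2}{N}\,|\varphi'|^2\,d\rho>0 . \tag{10}
$$

The inequality is strict because $R\to\infty$. Thus $P$ is strictly decreasing, and

$$
1<P\le2\kappa,\qquad u>0\quad(\rho>0). \tag{11}
$$

At the horizon $u/N\to V_h/2\kappa$ by (9), so (10) becomes the sum rule

$$
V_h-4\kappa^2=2\kappa\int_0^\infty\frac{1-N^2}{N}\,|\varphi'|^2\,d\rho>0 . \tag{12}
$$

Equations (11) and (12) prove (2).

### 3.2 Black holes without symmetry

We now drop the ansatz. Consider a ten-dimensional static metric $-N^2dt^2+\gamma$, with a time-independent dilaton $\phi$ and a three-form $H$ that has no time components. Let $\Delta_\phi=\Delta_\gamma-2\nabla\phi\cdot\nabla$. The string-frame Einstein equations are

$$
\Delta_\phi N=0,\qquad
{\cal R}^\gamma_{ij}+2\nabla_i\nabla_j\phi=\frac{\nabla_i\nabla_jN}{N}+\frac14H_{ikl}H_j{}^{kl}. \tag{13}
$$

We make three assumptions.

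1. The spatial slice is connected and complete. Its boundary is a compact regular horizon, on which $N=0$ and $|\nabla N|=\kappa$. The horizon may be disconnected.
2. At infinity $N\to1$ and $|\nabla N|^2/(1-N)\to0$.
3. There is an asymptotic region $\rho\ge\rho_0$ in which $\rho$ is a Gaussian normal coordinate and, uniformly,
$$
\Delta_\phi\rho=1+\frac1{2\rho}+o(\rho^{-1}).
$$

The first assumption covers black holes localized in the brane directions, and also solutions periodic in those directions. The gradient condition in the second is automatic if the geometry and $\nabla\phi$ are uniformly bounded at infinity, since Harnack's inequality and the interior gradient estimate then give $|\nabla N|\le{\rm const}\,(1-N)$. The third says that the weighted area of the level sets grows as in the ground state, where it is proportional to $\sqrt\rho\,e^\rho$.

By the maximum principle, $0<N<1$ in the interior. Put $N=\tanh(\tau/2)$ and $P=|\nabla\tau|$. Then

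$$
\Delta_\phi\tau=NP^2,\qquad \nabla_i\nabla_jN=\tfrac12(1-N^2)\big(\nabla_i\nabla_j\tau-N\,\partial_i\tau\,\partial_j\tau\big).
$$

Insert these relations and (13) into Bochner's formula,

$$
\tfrac12\Delta_\phi P^2=|\nabla\nabla\tau|^2+\nabla\tau\cdot\nabla\Delta_\phi\tau+({\cal R}^\gamma_{ij}+2\nabla_i\nabla_j\phi)\nabla^i\tau\nabla^j\tau .
$$

The two terms proportional to $(1-N^2)P^4$ cancel, and we obtain

$$
{\cal L}P^2=2|\nabla\nabla\tau|^2+\tfrac12H_{ikl}H_j{}^{kl}\nabla^i\tau\nabla^j\tau\ge0,\qquad
{\cal L}=\Delta_\phi-\frac{1+3N^2}{2N}\,\nabla\tau\cdot\nabla . \tag{14}
$$

Using $\coth\tau=(1+N^2)/2N$, one also finds ${\cal L}\cosh\tau=0$.

For any $\varepsilon>0$, the function $P^2-\varepsilon\cosh\tau$ is therefore a subsolution. It tends to $-\infty$ at infinity, because $P^2/\cosh\tau=4|\nabla N|^2/(1-N^4)\to0$. By the strong maximum principle, its maximum lies on the horizon. Letting $\varepsilon\to0$ gives $P\le2\kappa$ everywhere.

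It follows that $\tau$ is at most $2\kappa$ times the distance to the horizon. Along a normal geodesic in the asymptotic region we then have

$$
1-N\ge e^{-\tau}\ge c_1e^{-2\kappa\rho},\qquad c_1>0. \tag{15}
$$

For an upper bound take $p=\rho^{-1/4}e^{-\rho}$. The third assumption gives

$$
\Delta_\phi p=p\,\Big(-\frac1{4\rho}+o(\rho^{-1})\Big)<0
$$

for $\rho\ge\rho_1$, with $\rho_1$ large. Choose $c_2$ so that $c_2p(\rho_1)\ge1$. Then $1-N-c_2p$ is a subsolution which is non-positive at $\rho_1$ and has non-positive upper limit at infinity. Hence

$$
1-N\le c_2\,\rho^{-1/4}e^{-\rho}. \tag{16}
$$

The bounds (15) and (16) are compatible only if $2\kappa>1$.

Summarizing, $T>T_c$ for every black hole satisfying the three assumptions. Breaking the translational or internal symmetries cannot produce a static black hole of this kind at or below the Hagedorn temperature.

## 4 Free energy

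### 4.1 A lower bound

The function $W$ in (1) is the superpotential [20]. Direct differentiation gives

$$
W^2-V=|\nabla W|^2=\frac{2w^2}{R^2}+\frac{2(1-w^2)^2}{R^4}>0, \tag{17}
$$

and the supersymmetric solution obeys $u=W$, $\varphi'=-\nabla W$.

The energy in [1] is defined by subtracting the supersymmetric background [21], with $N$, $A$ and $R$ matched at a large cutoff. In our variables it reads

$$
E=\tfrac12\lim_{\rho\to\infty}NA\,\big[W(R,w_{\rm BPS})-u\big].
$$

For the finite-energy solutions of [1], both $w$ and $w_{\rm BPS}$ are $O(\rho e^{-\rho})$. Since $W$ is even in $w$ and $A=O(\sqrt\rho\,e^\rho)$, we may replace $w_{\rm BPS}$ by $w$. Thus

$$
F=E-TS=\tfrac12\lim_{\rho\to\infty}NA\,(W-u)-\frac\alpha2 . \tag{18}
$$

Eliminating $n$ from (8) gives the Hamiltonian constraint $2u'+u^2=V-|\varphi'|^2$. This is a linear equation for $\sqrt A$:

$$
4(\sqrt A)''=(V-|\varphi'|^2)\sqrt A .
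$$

Because $(AN')'=0$, the function $N\sqrt A$ is a second solution. The constraint therefore also holds for

$$
\tilde A=\tfrac14(1+N)^2A,\qquad \tilde u=\frac{\tilde A'}{\tilde A}=u+\frac{2N'}{1+N}.
$$

Consider

$$
y=\tilde A\,(W-\tilde u)=\tilde A\,(W-u)-\tfrac12(1+N)\alpha .
$$

By (18), $y(\infty)=2F$. At the horizon $y(0)=\frac14A_h(W_h-2\kappa)$. This is positive, since $2\kappa<\sqrt{V_h}<W_h$ by (12) and (17).

Differentiating $y$, and using the constraint for $\tilde u$ together with $V=W^2-|\nabla W|^2$, we find

$$
y'=\frac{\tilde A}{2}\,|\varphi'+\nabla W|^2-\frac{y^2}{2\tilde A}. \tag{19}
$$

As long as $y>0$, this implies $(1/y)'\le1/(2\tilde A)$. The right side has a finite integral:

$$
\int_0^\infty\frac{d\rho}{2\tilde A}=\frac2\alpha\int_0^1\frac{dN}{(1+N)^2}=\frac1\alpha .
$$

Hence $1/y$ remains bounded, $y$ never vanishes, and

$$
\frac1{2F}\le\frac{4}{A_h(W_h-2\kappa)}+\frac1\alpha=\frac1\alpha\,\frac{W_h+2\kappa}{W_h-2\kappa},\qquad F>0 .
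$$

With $TS=\alpha/2$ this is (3).

In [1] the free energy is expressed as ${\cal P}e^{2\Phi_\infty}$, where ${\cal P}$ is the coefficient of an exponentially small term at infinity. Its values were extracted numerically, and the authors cautioned that they were approximate. Our bound shows that ${\cal P}>0$ for every black hole, so the negative values reported there cannot be correct.

### 4.2 Large black holes

The following leading-order calculation is a check and is not used elsewhere. For $w=0$ and $R_h\to\infty$, the solution approaches that of flat 5-branes:

$$
N\simeq\tanh\frac\rho2,\qquad \tilde A\simeq\tfrac14A_he^\rho,\qquad RR'\simeq N,\qquad TS\simeq\tfrac14A_h .
$$

The sum rule (12) gives $V_h-4\kappa^2\simeq2/R_h^4$. Together with (17), this gives $y(0)\simeq A_h/2R_h^4$.

In (19) we have $|\varphi'+\nabla W|^2\simeq2(1-N)^2/R_h^4$. The first term then integrates to another $A_h/2R_h^4$, and the second is of higher order. Therefore

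$$
F\simeq\frac{2\,TS}{R_h^4},\qquad v_s^2=-\frac{dF}{dE}\simeq-\frac{2}{R_h^4}.
$$

This is the speed of sound obtained in [6] from the quasinormal mode. At this order, background subtraction does give the correct equation of state.

## 5 Unstable modes

### 5.1 Linearized equations

Consider perturbations proportional to $\cos kx$, with $k>0$, in the gauge $h_{x\mu}=0$. We write

$$
h_{tt}=-2N^2a,\qquad h_{\rho\rho}=2b,\qquad h_{t\rho}=-2\partial_tm,\qquad \delta Y=(\delta f,\eta).
$$

Let ${\bf e}$ be the unit target-space vector along $f$, so that $Y'=-u\,{\bf e}+\varphi'$. Define

$$
\Pi=|Y'|^2=u^2+|\varphi'|^2,\qquad D=k^2+un .
$$

By (11), $D>0$. The background equations imply

$$
D'=-n\Pi,\qquad u'=u\theta-\Pi,\qquad \theta'=-n^2-|\varphi'|^2 . \tag{20}
$$

We shall need the operators

$$
L=-N^{-2}\partial_t^2+\partial_\rho^2+\theta\,\partial_\rho-k^2,\qquad J=L+\nabla K+C .
$$

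The curvature term $C$ annihilates ${\bf e}$ and acts on $\eta$ as $C\eta=-\frac12\big(|\varphi'|^2\eta-(\varphi'\cdot\eta)\varphi'\big)$. Differentiating the last equation in (8) shows that, for any function $\xi$,

$$
J(\xi Y')=(L\xi-\theta'\xi)\,Y'+2\xi'\,Y'' . \tag{21}
$$

From now on ${\cal E}_{\mu\nu}$ and ${\cal E}$ denote the linearizations of (6). The $xx$ component is ${\cal E}_{xx}=\partial_x^2(\delta f-\frac12h^\mu{}_\mu)$. When it vanishes, the remaining components with an $x$ index are

$$
{\cal E}_{x\mu}=\partial_x\Big[\tfrac12A^{-1}\nabla^\nu(Ah_{\mu\nu})-\partial_\mu\varphi\cdot\eta\Big],\qquad \mu=t,\rho. \tag{22}
$$

For the $t\rho$ component we use $\delta\Gamma^\rho_{t\rho}=\partial_tb-nh_{t\rho}$ and the fact that the $(t,\rho)$ metric has scalar curvature $2un$. The equations ${\cal E}_{xx}={\cal E}_{xt}={\cal E}_{t\rho}=0$ are then satisfied if

$$
\delta f=a+b,\qquad a=m'+\theta m,\qquad k^2m=\delta f'-n\,\delta f+ub-\varphi'\cdot\eta . \tag{23}
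$$

Given (23), the $\rho$ component of (22) becomes

$$
{\cal E}_{x\rho}=\partial_x\big(N^{-2}\partial_t^2m+b'+\theta b-na-\varphi'\cdot\eta\big)=-\partial_xq,\qquad q\equiv Lm+\theta'm-2nb . \tag{24}
$$

The measure $\sqrt{-g}\,e^{-f}$ is unperturbed. The metric therefore enters the scalar equations only through $-A^{-1}\nabla_\mu(Ah^{\mu\nu}\partial_\nu Y)$, which gives

$$
{\cal E}=J\,\delta Y-2b\,Y''-2\,(na+\varphi'\cdot\eta-q)\,Y' . \tag{25}
$$

### 5.2 Master equation

Let $\Psi(t,\rho)$ be an arbitrary target-space vector, with $\Psi^f={\bf e}\cdot\Psi$. Define

$$
\zeta=\frac{\Psi^f}{k^2},\qquad s=\frac{Y'\cdot\Psi}{D},\qquad \xi=\zeta'-s,
$$

and set

$$
\delta Y=\Psi-\xi Y',\qquad m=\xi-n\zeta,\qquad a=\xi'+u\xi-ns,\qquad b=\Psi^f+ns-\xi' . \tag{26}
$$

Then $\delta f=\Psi^f+u\xi$ and $\varphi'\cdot\eta=Ds+u\Psi^f-|\varphi'|^2\xi$. Substitution shows that all three equations (23) hold identically.

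Since $n'=-\theta n$, we also have

$$
q=L\xi+\theta'\xi-nL\zeta+2\theta n\zeta'-2nb .
$$

Form the combination ${\cal G}={\cal E}-qY'$, and use (21) and $Y''+\theta Y'=-K$. All terms containing $\xi$ cancel, leaving

$$
{\cal G}=(L+M)\Psi-2ns\,Y''-\big[nL\zeta+2(D-\theta n)s\big]Y' . \tag{27}
$$

Here $M\Psi=\nabla_\Psi K+C\Psi+2\Psi^fK$. In $(f,\varphi)$ blocks it is the symmetric matrix

$$
M=\begin{pmatrix}2V&\nabla V\\ \nabla V&\frac12\nabla\nabla V+C\end{pmatrix}.
$$

Its first row gives ${\bf e}\cdot M\Psi=2K\cdot\Psi=-2Y''\cdot\Psi-2\theta Ds$. With (20), the $f$ component of (27) is then

$$
{\cal G}^f=D\,L\zeta-2Y''\cdot\Psi-2n(D+\Pi)s .
$$

We use this to eliminate $L\zeta$ from (27). The result is an identity, valid for every $\Psi$:

$$
{\cal G}+\frac nD\,{\cal G}^f\,Y'=(L+M-B)\Psi, \tag{28}
$$

$$
B=\frac{2n}{D}\big(Y''\otimes Y'+Y'\otimes Y''\big)+\frac{2(k^2D+n^2\Pi)}{D^2}\,Y'\otimes Y' .
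$$

The matrix $B$ is also symmetric. For $\Psi\propto e^{\Omega t}$, setting (28) to zero gives the master equation

$$
{\cal H}\Psi\equiv-\Psi''-\theta\Psi'+U\Psi=-\frac{\Omega^2}{N^2}\Psi,\qquad U=k^2-M+B . \tag{29}
$$

We must check that a solution of (29) with $\Omega>0$ solves *all* the linearized equations. The $f$ component of the left side of (28) is $k^2{\cal G}^f/D$. Hence ${\cal G}^f=0$, then ${\cal G}=0$, and so ${\cal E}=qY'$.

Now apply the Bianchi identity (7), with ${\cal E}_{xx}={\cal E}_{xt}={\cal E}_{t\rho}=0$ and ${\cal E}_{x\rho}=-\partial_xq$. Its $t$ and $x$ components give

$$
{\cal E}^t{}_t=\tfrac12\sigma=-(q'+\theta q),\qquad {\cal E}^\rho{}_\rho=\tfrac12\sigma+uq .
$$

Its $\rho$ component is

$$
k^2q+(\partial_\rho+\theta){\cal E}^\rho{}_\rho-n\,{\cal E}^t{}_t=\tfrac12\sigma'-q|\varphi'|^2 .
$$

This reduces to $(k^2+u'+|\varphi'|^2)q=Dq=0$. Thus $q=0$, and every component of (6) vanishes at linear order.

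### 5.3 A negative eigenvalue

Introduce $dz=d\rho/N$ and $\psi=\sqrt A\,\Psi$, and use a parallel frame along the background curve in the target space. Equation (29) becomes a Schrödinger problem on the line:

$$
-\partial_z^2\psi+N^2\Big(U+\tfrac12u'+\tfrac12un+\tfrac14u^2\Big)\psi=-\Omega^2\psi . \tag{30}
$$

The potential is real, symmetric and bounded. At the horizon $nY'$ and $Y''$ are finite, so the potential tends to zero. At infinity $V\to1$, its first two covariant derivatives vanish, $n\to0$ and $Y'\to-{\bf e}$. Both $M$ and $B$ then tend to $2\,{\bf e}\otimes{\bf e}$, and the potential tends to $k^2+\frac14$.

The essential spectrum is therefore contained in $[0,\infty)$. There is a negative eigenvalue whenever

$$
Q[\Psi]=\int_0^\infty NA\,\big(|\Psi'|^2+\Psi\cdot U\Psi\big)\,d\rho
$$

is negative for some $\Psi$ with finite norm $\|\Psi\|^2=\int(A/N)|\Psi|^2d\rho$. The lowest eigenvalue obeys $\Omega^2\ge-Q[\Psi]/\|\Psi\|^2$.

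Our trial function corresponds to initial data in which only the dilaton is perturbed. The Hamiltonian constraint for such data is

$$
\chi''+u\chi'=k^2\chi,\qquad \chi(0)=1,\qquad\chi(\infty)=0 . \tag{31}
$$

Let $\mu=-\chi'(0)$. The solution minimizes $\int A(\chi'^2+k^2\chi^2)d\rho$ subject to $\chi(0)=1$, and the minimum equals $\mu A_h$. The maximum principle and the relation $(A\chi')'=k^2A\chi$ give

$$
0<\chi\le1-N,\qquad 0<-A\chi'\le\mu A_h . \tag{32}
$$

In particular $\chi$ and $\chi'$ are $O(1/A)$ at infinity. Take

$$
\Psi_0=\chi\,{\bf e}+\frac{\chi'}{D}\,Y' . \tag{33}
$$

Using (20) and (31) in (26), one finds

$$
\xi=\frac{\chi'}{D},\qquad \delta Y=\chi\,{\bf e},\qquad a=\chi,\qquad b=0,\qquad k^2m=\chi'-n\chi .
$$

For this time-independent $\Psi_0$, equations (24) and (25) give $q=n\chi$ and ${\cal E}=n\chi'{\bf e}$. The identity (28) then yields

$$
-{\cal H}\Psi_0=n\Big[\chi'\,{\bf e}+\frac{n\chi'-k^2\chi}{D}\,Y'\Big].
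$$

The product with $\Psi_0$ is a total derivative, as one checks with (20) and (31):

$$
\begin{aligned}
-\frac1n\,\Psi_0\cdot{\cal H}\Psi_0
&=\chi\chi'-\frac uD\big(\chi'^2+n\chi\chi'-k^2\chi^2\big)+\frac{\Pi}{D^2}\,\chi'\,(n\chi'-k^2\chi)\\
&=\Big[\frac{\chi'(\chi'+u\chi)}{D}-\frac{\chi^2}{2}\Big]' .
\end{aligned}
$$

The boundary term $NA\,\Psi_0\cdot\Psi_0'$ vanishes at both ends, and $NAn=\alpha$. Therefore

$$
Q[\Psi_0]=\alpha\Big(\frac{\mu^2}{k^2+V_h/2}-\frac12\Big). \tag{34}
$$

It remains to bound $\mu$. In the coordinate $\tau$ of section 3.1 we have $AP=2\alpha\cosh^2(\tau/2)$, so

$$
\mu A_h=\min\;2\alpha\int_0^\infty\cosh^2\frac\tau2\,\Big[(\partial_\tau\chi)^2+\frac{k^2}{P^2}\chi^2\Big]d\tau .
$$

By (11), replacing $P$ by $1$ strictly increases the integral. The resulting problem is solved by $e^{-\lambda\tau}/\cosh(\tau/2)$, with $\lambda^2=k^2+\frac14$, and its minimum is $2\alpha\lambda$. Hence

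$$
\mu^2<\kappa^2(1+4k^2). \tag{35}
$$

Equations (34) and (35) show that $Q[\Psi_0]<0$ whenever $2\kappa^2(1+4k^2)\le k^2+V_h/2$. This is exactly the condition $k^2\le k_0^2$, and $k_0^2>0$ by (2).

The norm of $\Psi_0$ diverges logarithmically at the horizon. To remove the divergence, multiply $\Psi_0$ by a function $c_\varepsilon$ which is $0$ for $\rho<\varepsilon^2$, is $1$ for $\rho>\varepsilon$, and is linear in $\ln\rho$ in between. Near the horizon $NA=O(\rho)$, while $\Psi_0$, $\Psi_0'$ and $U$ are bounded. These bounds are uniform for $0<k\le k_0$, because $D\ge un$ and $un\to V_h/2$. Thus

$$
Q[c_\varepsilon\Psi_0]=Q[\Psi_0]+O(1/|\ln\varepsilon|) \tag{36}
$$

uniformly in $k$. It follows that (30) has a bound state with $\Omega>0$ for every $k$ in the range (4).

### 5.4 Regularity and growth rate

At infinity the bound state $\psi$ decays at any exponential rate below $(\frac14+k^2+\Omega^2)^{1/2}$. Consequently $\Psi$ and the fields (26) fall off faster than $e^{-\rho}$, and the perturbation is normalizable.

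At the horizon use $v=t+z$ and $r$, so that the $(t,\rho)$ metric is $-N^2dv^2+2\,dv\,dr$ and $\partial_z=\partial_v+N^2\partial_r$. Call a quantity regular if it equals $e^{\Omega v}$ times an analytic function of $r$.

Equation (29) has a regular singular point at the horizon, with exponents $\pm\Omega/2\kappa$ in $r$. The bound state has the positive exponent, so $\Psi$ is regular. By (26), so are $N\xi$, $\delta Y$ and $\hat m=Nm$. The metric components

$$
h_{vv}=-2(\partial_z+Nu)\,\hat m,\qquad h_{vr}=2(\partial_r+\partial_r\ln A)\,\hat m
$$

are then regular. The trace condition $2h_{vr}+N^2h_{rr}=2\,\delta f$ shows that $N^2h_{rr}$ is regular. Finally, the $r$ component of (22) reads

$$
(\Omega+N')\,h_{rr}=2\,\partial_r\varphi\cdot\eta-A^{-1}\partial_r\big[A\,(h_{vr}+N^2h_{rr})\big].
$$

Since $\Omega+N'>0$, the component $h_{rr}$ is regular too.

The perturbation is non-zero. Indeed, $\delta Y=m=0$ in (26) would imply $D\zeta=0$, and hence $\Psi=0$. It is also not pure gauge. A diffeomorphism preserving $h_{x\mu}=0$ has a generator at most linear in $x$, and cannot produce a dependence on $\cos kx$.

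To estimate the growth rate, fix $\varepsilon$. By (32), $\|c_\varepsilon\chi\,{\bf e}\|$ is bounded independently of $k$. For the second term of (33), equations (32), (20) and (35) give

$$
\Big\|\frac{\chi'}{D}Y'\Big\|^2\le\frac{(\mu A_h)^2}{\alpha}\int_0^\infty\frac{n\Pi}{D^2}\,d\rho
=\frac{\alpha\mu^2}{\kappa^2}\Big[\frac1D\Big]_0^\infty\le\frac{\alpha(1+4k^2)}{k^2}.
$$

Thus $\limsup_{k\to0}k^2\|c_\varepsilon\Psi_0\|^2\le\alpha$. Combining this with (34)–(36), and taking first $k\to0$ and then $\varepsilon\to0$, gives (5).

For large abelian black holes, section 4.2 shows that the right side of (5) is approximately $1/R_h^4$. This is consistent with the value $\Omega^2/k^2\simeq2/R_h^4$ found in [6].

## 6 Conclusions

We have established the following for 5-branes wrapped on $S^2$.

1. Every uniform black hole is linearly unstable, with a growing mode at each wave number $0<k\le k_0$. This includes the whole abelian branch and all the non-abelian branches, with any number of nodes of $w$. It proves the instability anticipated in [1] and conjectured at all energies in [6].

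2. Every uniform black hole of finite energy has positive free energy. Its Euclidean action therefore exceeds that of the periodically identified supersymmetric solution at the same temperature. Contrary to the numerical result of [1], these black holes never dominate the ground state, and there is no Hawking–Page transition to them.

3. There is no static black hole at $T\le T_c$, uniform or not, under the assumptions of section 3.2. This closes the possibility left open in [1], within the NS-NS sector with magnetic flux.

Sections 3.1 and 5 use only the form of the action, the boundary conditions, and the fact that $V\to1$ with vanishing derivatives at infinity. They therefore apply also to the uniform black holes of little string theory on spheres [9], provided one flat spatial direction remains.

The first two results are proved only for backgrounds in the uniform ansatz. We have not determined the largest unstable wave number or the end point of the instability, and string corrections have been neglected throughout. If the end point is a static black hole of the kind considered in section 3.2, it must still be hotter than $T_c$.

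## References

[1] S. S. Gubser, A. A. Tseytlin and M. S. Volkov, "Non-abelian 4-d black holes, wrapped 5-branes, and their dual descriptions," JHEP 09 (2001) 017, hep-th/0108205.

[2] A. H. Chamseddine and M. S. Volkov, Phys. Rev. Lett. 79 (1997) 3343; Phys. Rev. D 57 (1998) 6242.

[3] J. Maldacena and C. Núñez, Phys. Rev. Lett. 86 (2001) 588, hep-th/0008001.

[4] A. Buchel and A. Frey, "Comments on supergravity dual of pure N=1 super Yang Mills theory with unbroken chiral symmetry," hep-th/0103022.

[5] A. Buchel, "On the thermodynamic instability of LST," hep-th/0107102.

[6] A. Buchel, "A holographic perspective on Gubser-Mitra conjecture," hep-th/0507275.

[7] R. Gregory and R. Laflamme, Phys. Rev. Lett. 70 (1993) 2837.

[8] S. S. Gubser and I. Mitra, "Instability of charged black holes in anti-de Sitter space," hep-th/0009126.

[9] O. Aharony, M. Evtikhiev and A. Feldman, "Little string theories on curved manifolds," arXiv:1908.02642.

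[10] D. C. Robinson, Gen. Rel. Grav. 8 (1977) 695.

[11] V. Agostiniani and L. Mazzieri, Commun. Math. Phys. 355 (2017) 261.

[12] G. L. Bunting and A. K. M. Masood-ul-Alam, Gen. Rel. Grav. 19 (1987) 147.

[13] H. L. Bray, J. Diff. Geom. 59 (2001) 177.

[14] H. Kodama and A. Ishibashi, Prog. Theor. Phys. 110 (2003) 701, hep-th/0305147.

[15] A. Jansen, A. Rostworowski and M. Rutkowski, "Master equations and stability of Einstein-Maxwell-scalar black holes," arXiv:1909.04049.

[16] P. Figueras, K. Murata and H. S. Reall, "Black hole instabilities and local Penrose inequalities," arXiv:1107.5785.

[17] S. Hollands and R. M. Wald, "Stability of black holes and black branes," arXiv:1201.0463; K. Prabhu and R. M. Wald, "Black hole instabilities and exponential growth," arXiv:1501.02522.

[18] S. C. Collingbourne, "The Gregory–Laflamme instability of the Schwarzschild black string exterior," arXiv:2007.08441.

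[19] M. Berg, M. Haack and W. Mück, "Bulk dynamics in confining gauge theories," hep-th/0507285.

[20] G. Papadopoulos and A. A. Tseytlin, "Complex geometry of conifolds and 5-brane wrapped on 2-sphere," hep-th/0012034.

[21] S. W. Hawking and G. T. Horowitz, Class. Quant. Grav. 13 (1996) 1487.
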